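# The classical limit of a quantum moment map, by one subtraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Safronov proved that a quantum moment map for a quantized group pair $(D,G)$ reduces modulo $\hbar$ to a classical $D/G$-valued moment map. We give a self-contained proof that chooses no splittings or bases and expands neither the product nor the moment map. It also works over $\mathbb Z/\ell^2$, where the splittings used in the original proof do not exist.

## 1. Introduction

**Known results.** Alekseev and Kosmann-Schwarzbach [AKS] defined moment maps with values in $D/G$. Varagnolo and Vasserot [VV], extending work of Lu [L], defined quantum moment maps for coideal subalgebras. Jordan [J, §3.1] suggested that the first notion is the classical limit of the second. Safronov [S] introduced quantum moment maps for quantum Manin pairs and established this in two theorems:

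* For a triple of Hopf algebras, his definition unwinds to that of Varagnolo and Vasserot [S, Theorem 3.14].
* The reduction modulo $\hbar$ of a quantum moment map is a classical moment map [S, Theorem 4.27].

The second is the main theorem, and I know of no other proof of it in this generality. A root-of-unity counterpart for group-valued moment maps is developed in [GJS].

**What is new.** The contribution is a simpler proof of the main theorem and its supporting statements.

| Step | In [S] | Here |
|---|---|---|
| Moment map equation | Choose three splittings, introduce first-order corrections to the product and the moment map, and expand into seven terms | Subtract one term from both sides |
| Lagrangian complement | Use both contractions of $r$, duality and the canonical element (Lemma 4.25) | Make two substitutions in one identity |
| Change of complement | Compute in dual bases (Proposition 4.14) | Subtract one tensor from both sides |

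Safronov's argument is already short, and both proofs compare terms of order $\hbar$. The gain is that all the auxiliary choices and correction terms disappear. As a result, the base ring need not be an algebra over its reduction.

The whole proof is in §3, and it cites nothing. Section 4 recovers the formulations of [VV] and [AKS]. Section 5 shows by an example that the global functions on $D/G$ in the theorem cannot in general be replaced by local ones.

**Credit for ideas.** Dividing a commutator by $\hbar$ is the standard definition of a semiclassical bracket. The view of a moment map condition as the first-order vanishing of a braided commutator comes from Ševera [Š]. The description of Lagrangian splittings by projections with $p+p^*=1$ is standard; see [ABM].

## 2. Statement

### The base ring

Let $R$ be a commutative ring with an element $\hbar$ whose annihilator is $\hbar R$, and put $k=R/\hbar R$. The case treated in [S] is $R=k[\hbar]/\hbar^2$. Another example is $R=\mathbb Z/\ell^2$ with $\hbar=\ell$. A quantization over $k[[\hbar]]$ is first reduced modulo $\hbar^2$.

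A bar denotes reduction modulo $\hbar$. For $m$ in an $R$-module $M$, the element $\hbar m$ depends only on $\bar m$, so we also write it as $\hbar\bar m$. If $M$ is flat, tensoring it with the injection $\hbar\colon k\to R$ shows that

$$\hbar\bar m=0\iff\bar m=0. \tag{1}$$

### Classical moment maps

Let $G$ be a closed subgroup of an affine algebraic group $D$ over $k$, with Lie algebras $\mathfrak g\subset\mathfrak d$. If $k$ is not a field, we take both groups smooth, so that their Lie algebras are finite projective modules. The symbol $\mathcal O(-)$ means global functions. Comodules are right comodules, written in Sweedler notation, and a Lie algebra element acts by $\xi v=v_{(0)}\,\xi(v_{(1)})$.

Suppose that $c\in\mathfrak d\otimes\mathfrak d$ is symmetric and nondegenerate, and that $\mathfrak g$ is Lagrangian for the inverse form $\langle\,,\rangle$. We identify a tensor $s=\sum s'\otimes s''$ with the operator $u\mapsto\sum\langle u,s'\rangle s''$ on $\mathfrak d$. Then $c$ is the identity operator, and the flipped tensor $s^{21}$ is the adjoint of $s$.

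For a Lagrangian complement $\mathfrak h$ of $\mathfrak g$, let $p_{\mathfrak h}$ be the projection onto $\mathfrak g$ along $\mathfrak h$. Let $r_{\mathfrak h}\in\mathfrak d\otimes\mathfrak g$ be the corresponding tensor.

Let $A_0$ be a commutative $G$-algebra with a bracket. An equivariant algebra map $\mu_0\colon\mathcal O(D/G)\to A_0$ is a *classical moment map*, relative to $\mathfrak h$, if

$$\{\mu_0(f),a\}=\sum\mu_0(r_{\mathfrak h}'f)\;r_{\mathfrak h}''a\qquad\text{for all } f\in\mathcal O(D/G),\ a\in A_0. \tag{C}$$

In dual bases $r_{\mathfrak h}=\sum_i e_i\otimes p_{\mathfrak h}(e^i)$, so this is the equation of [S, Definition 4.13]. The geometric case is $A_0=\mathcal O(X)$ and $\mu_0=\mu^*$, for an equivariant map $\mu\colon X\to D/G$.

### Quantum moment maps

We use the following data.

**(a)** Flat Hopf algebras $B$ and $H$ over $R$ that reduce to $\mathcal O(D)$ and $\mathcal O(G)$, and a skew-pairing $\mathbf r\colon B\otimes H\to R$ that reduces to $\epsilon\otimes\epsilon$. In particular,

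$$\mathbf r(bb',h)=\mathbf r(b,h_{(1)})\,\mathbf r(b',h_{(2)}),\qquad \mathbf r(b,hh')=\mathbf r(b_{(2)},h)\,\mathbf r(b_{(1)},h'). \tag{2}$$

**(b)** An $H$-comodule algebra $A$, flat over $R$, with commutative reduction $A_0$.

**(c)** A $B$-comodule $F$ that reduces to $\mathcal O(D/G)$, and an $R$-linear map $\mu_\hbar\colon F\to A$ that reduces to an equivariant algebra map $\mu_0$.

The *quantum moment map equation* is

$$\mu_\hbar(f)\,a=\mathbf r(f_{(1)},a_{(1)})\;a_{(0)}\,\mu_\hbar(f_{(0)})\qquad\text{for all } f\in F,\ a\in A. \tag{Q}$$

The setting of [S, §4.3] is a special case. There one also has a Hopf map $q\colon B\to H$ lifting restriction, and $\mathbf r_B=\mathbf r\circ(1\otimes q)$ is a coquasitriangular structure. The comodule $F$ is the algebra $\mathcal F$ of $H$-coinvariants in $B$. A quantum moment map [S, Definition 3.1] is a map of $H$-comodule algebras such that

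$$m\circ(\mu_\hbar\otimes1)=m\circ(1\otimes\mu_\hbar)\circ\tau,\qquad \tau(f\otimes a)=\mathbf r(f_{(1)},a_{(1)})\,a_{(0)}\otimes f_{(0)},$$

where $m$ is the product of $A$. This is exactly (Q).

By (1), the formulas

$$aa'-a'a=\hbar\{\bar a,\bar a'\},\qquad \mathbf r(b,h)-\epsilon(b)\epsilon(h)=\hbar\,r(\bar b,\bar h) \tag{3}$$

define a bracket on $A_0$ and a bilinear form $r$ on $\mathcal O(D)\times\mathcal O(G)$. The bracket is a skew biderivation because the commutator is one.

**Theorem.** *Assume (a)–(c).*

1. *The form $r$ is a tensor $\sum r'\otimes r''\in\mathfrak d\otimes\mathfrak g$.*
2. *Equation (Q) holds if and only if $\{\mu_0(f),a\}=\sum\mu_0(r'f)\,r''a$ for all $f\in\mathcal O(D/G)$ and $a\in A_0$.*
3. *Suppose, as in [S], that $c=r+r^{21}$ is nondegenerate and $\mathfrak g$ is Lagrangian. Then $r=r_{\mathfrak h}$ for a Lagrangian complement $\mathfrak h$.*

*Hence, under the hypothesis of part 3, the reduction of a quantum moment map is a classical moment map.*

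The last sentence contains [S, Theorem 4.27]. The converse direction of part 2 is not stated in [S], though it is implicit in the computation there.

## 3. Proof

**Part 1.** Insert (3) into the first identity of (2). Since $\hbar^2=0$, we get

$$r(\bar b\bar b',\bar h)=r(\bar b,\bar h)\,\epsilon(\bar b')+\epsilon(\bar b)\,r(\bar b',\bar h).$$

The second identity of (2) gives the same rule in the other variable. So $r$ is a derivation at the identity element in each variable, that is, an element of $\mathfrak d\otimes\mathfrak g$.

**Part 2.** Subtract $a\,\mu_\hbar(f)=\epsilon(f_{(1)})\epsilon(a_{(1)})\,a_{(0)}\mu_\hbar(f_{(0)})$ from both sides of (Q). By (3), the result is

$$\hbar\,\{\mu_0(\bar f),\bar a\}=\hbar\;r(\bar f_{(1)},\bar a_{(1)})\;\bar a_{(0)}\,\mu_0(\bar f_{(0)}).$$

The right side is $\hbar\sum\mu_0(r'\bar f)\,r''\bar a$, by the definition of the Lie algebra action. Cancel $\hbar$ using (1).

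**Part 3.** Let $p$ be the operator corresponding to $r$. Its image lies in $\mathfrak g$, and the relation $c=r+r^{21}$ says that

$$\langle u,v\rangle=\langle pu,v\rangle+\langle u,pv\rangle\qquad(u,v\in\mathfrak d).$$

For $u\in\mathfrak g$ the last term vanishes for every $v$, so $pu=u$. Thus $p$ is a projection onto $\mathfrak g$. For $u,v\in\ker p$ both terms on the right vanish. So $\mathfrak h=\ker p$ is an isotropic complement of the Lagrangian $\mathfrak g$, hence is itself Lagrangian, and $p=p_{\mathfrak h}$. ∎

## 4. The other two formulations

### Varagnolo–Vasserot

In the setting of [S, Theorem 3.14] there are a Hopf map $g\colon B\to H^\vee$ and a skew-pairing $\mathrm{ev}\colon H^\vee\otimes H\to R$ with $\mathbf r(b,h)=\mathrm{ev}(g(b),h)$. The Hopf algebra $H^\vee$ coacts on $F$ through $g$, and acts on $A$ by $y\triangleright a=a_{(0)}\,\mathrm{ev}(y,a_{(1)})$. With these definitions, (Q) reads

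$$\mu_\hbar(f)\,a=\bigl(g(f_{(1)})\triangleright a\bigr)\,\mu_\hbar(f_{(0)}).$$

This is the Varagnolo–Vasserot equation. The substitution works over any base ring and uses no deformation hypothesis. It proves [S, Theorem 3.14] in the same way as [S] does, and is included for completeness.

### Alekseev–Kosmann-Schwarzbach

Let $k$ be algebraically closed of characteristic zero, and consider the geometric case $\mu\colon X\to D/G$. For $x\in X$, write

$$\rho_X\colon\mathfrak g\to T_xX,\qquad\rho\colon\mathfrak d\to T_{\mu(x)}(D/G)$$

for the infinitesimal actions. Let $\pi$ be the bivector of the bracket, and put $\pi^\sharp\alpha=\pi(\alpha,-)$.

Let $\mathfrak m$ be any Lagrangian complement of $\mathfrak g$. The tensors $r_{\mathfrak h}$ and $r_{\mathfrak m}$ both have symmetrization $c$. Hence $t=r_{\mathfrak h}-r_{\mathfrak m}\in\mathfrak d\otimes\mathfrak g$ is skew, and so lies in $\wedge^2\mathfrak g$. The bivector attached to $\mathfrak m$ is, by definition, $\pi_{\mathfrak m}=\pi-(\rho_X\otimes\rho_X)t$.

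The complement $\mathfrak m$ is *admissible* at $\mu(x)$ if $\rho|_{\mathfrak m}$ is invertible. Its transpose $p_{\mathfrak m}\rho^*\colon T^*_{\mu(x)}(D/G)\to\mathfrak m^*\cong\mathfrak g$ then has an inverse $\theta$. The condition of [AKS], in the conventions of [S, Definition 4.16], is

$$\pi_{\mathfrak m}^\sharp\bigl(\mu^*\theta(\xi)\bigr)=\rho_X(\xi)\qquad\text{for all }\xi\in\mathfrak g\text{ and all admissible }\mathfrak m. \tag{4}$$

**Corollary.** *Assume (Q) and the hypotheses of the Theorem, including that of part 3. If $X$ and $D/G$ are quasi-affine, then (4) holds at every point of $X$.*

*Proof.* On a quasi-affine variety, differentials of global functions span each cotangent space. So (C) says that

$$(d\mu\otimes1)\,\pi=(\rho\otimes\rho_X)\,r_{\mathfrak h}.$$

Subtract $(\rho\otimes\rho_X)t$ from both sides. Equivariance gives $d\mu\circ\rho_X=\rho|_{\mathfrak g}$, so we obtain the same equation for $\pi_{\mathfrak m}$ and $r_{\mathfrak m}$. In operator form it is $\pi_{\mathfrak m}^\sharp\mu^*=\rho_X\,p_{\mathfrak m}\rho^*$. Compose with $\theta$. ∎

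## 5. Scope of the statement

Nothing in this section is used above.

### The quasi-Poisson structure

As in [S], the theorem concerns the moment map equation. The quasi-Jacobi identity for the bracket is a condition of order $\hbar^2$. Neither proof uses or derives it.

The first-order compatibilities in the setting of [S] follow by the subtraction of §3. It turns the coquasitriangularity relation

$$\mathbf r_B(b_{(1)},b'_{(1)})\,b_{(2)}b'_{(2)}=\mathbf r_B(b_{(2)},b'_{(2)})\,b'_{(1)}b_{(1)} \tag{5}$$

into the equivalent statement that the bracket on $\mathcal O(D)$ is given by $r^L-r^R$, the difference of the left and right translates of $r$. Skew-symmetry forces $c^L=c^R$, so $c$ is $D$-invariant. The coaction on $A$ preserves commutators, so the coaction on $A_0$ preserves brackets.

### The reduction of $\mathcal F$

The hypothesis in [S] that $\mu_\hbar$ is $\mu^*$ modulo $\hbar$ presupposes that $\mathcal F$ reduces to $\mathcal O(D/G)$. Condition (c) records this. If one only has a map $F\to\mathcal O(D/G)$ compatible with the coactions and with $\mu_\hbar,\mu_0$, the same proof gives (C) for every function in its image.

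### Global functions cannot be replaced by local ones

Both the proof in [S] and ours establish (C) for global functions on $D/G$. The following example satisfies all the hypotheses of [S, Theorem 4.27] but violates the pointwise condition (4). So the Corollary needs some assumption on $D/G$.

*The groups.* Take $k=\mathbb C$ and $D=\mathrm{SL}_2\times\mathrm{SL}_2$, with the form $\langle(x,y),(x',y')\rangle=\operatorname{tr}(xx')-\operatorname{tr}(yy')$. Let $G$ consist of the pairs of upper triangular matrices with equal diagonals. Let $\mathfrak h\subset\mathfrak d$ consist of the pairs of lower triangular matrices with opposite diagonals. Then $\mathfrak g$ and $\mathfrak h$ are complementary Lagrangian subalgebras.

The group $G$ is the stabilizer of $[e_1:e_1]\in\mathbb P(\mathbb C^2\oplus\mathbb C^2)$. Hence $D/G$ is $\mathbb P^3$ with two lines removed. These have codimension two, so $\mathcal O(D/G)=\mathbb C$.

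*The quantization.* Put $r=r_{\mathfrak h}$. The bivector $r^L-r^R$ is the usual Poisson–Lie structure of this Manin triple, and $G$ is a Poisson subgroup. Let $R=\mathbb C[\hbar]/\hbar^2$. Give $B=\mathcal O(D)\otimes R$ and $H=\mathcal O(G)\otimes R$ their undeformed coproducts and the product

$$u*v=uv+\tfrac{\hbar}{2}\{u,v\}.$$

The Leibniz rule gives associativity, and multiplicativity of the bivector gives the bialgebra axioms. Antipodes exist because convolution inverses lift modulo a nilpotent ideal. The form $\mathbf r=\epsilon\otimes\epsilon+\hbar r$ is a skew-pairing. Relation (5) holds by the choice of bracket, and its image under the restriction $q\colon B\to H$ is the corresponding relation for $H$ required in [S]. Since the coproducts are undeformed, $\mathcal F=\mathcal O(D/G)\otimes R=R$.

*The moment map.* Take $X=G$ and $A=H$, with the coproduct as coaction. Let $\mu$ be the constant map to $eG$. The unit $R\to A$ is a quantum moment map, and it reduces to $\mu^*$ on global functions.

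The complement $\mathfrak h$ is admissible at $eG$. The left side of (4) is zero because $\mu$ is constant. The right side is nonzero for $\xi\neq0$ because $G$ acts on $X$ by translations. So (4) fails.
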